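# Flatness and linearization at fixed points of automorphisms of parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a smooth parabolic geometry with simple model algebra. We prove that a nontrivial local automorphism with trivial 1-jet at a point forces flatness on an open set having that point in its closure. This proves a conjecture of Melnick and Neusser, for gradings of any depth and without regularity or normality assumptions. For maximal parabolics we prove that every automorphism is linearizable at a fixed point unless the curvature vanishes there to infinite order. In particular, the Frances–Melnick normal form theorem for analytic Lorentzian conformal vector fields holds in every signature. A smooth example shows that infinite-order vanishing cannot be replaced here by flatness on an open set.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g=\mathfrak g_{-k}\oplus\dots\oplus\mathfrak g_k$ be a real simple Lie algebra with a $|k|$-grading and grading element $E$. Complex simple algebras are allowed and are regarded as real. Write $\mathfrak g_-=\mathfrak g_{<0}$, $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak p_+=\mathfrak g_{>0}$. Let $G=\operatorname{Aut}(\mathfrak g)$, and let $P=G_0\ltimes\exp\mathfrak p_+$ be an open subgroup of the stabilizer of $\mathfrak p$.

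Throughout, $(\pi:B\to M,\omega)$ is a smooth Cartan geometry of type $(\mathfrak g,P)$ on a connected manifold; see [CS]. It need not be regular or normal. It is *irreducible* if $k=1$. Other choices of structure group reduce to this one on dividing $B$ by the discrete kernel of the adjoint action.

For $Y\in\mathfrak g$ put $\tilde Y=\omega^{-1}(Y)$. Let $\exp_b(Y)$ be the time-one flow of $\tilde Y$ from $b$. The curvature function is
$$\kappa(Y,V)=[Y,V]-\omega([\tilde Y,\tilde V]).$$
Let $M^{\rm flat}\subset M$ be the **interior** of the set over which $\kappa$ vanishes.

A *local automorphism* is a local bundle isomorphism $F$ preserving $\omega$. We write $f$ for the induced local map of $M$. If $f(x)=x$ and $\pi(b)=x$, the *isotropy* at $b$ is the element $p\in P$ with $F(b)=bp$. It determines the germ of $F$, and its action on $\mathfrak g/\mathfrak p$ represents $d_xf$. Changing $b$ in its fibre conjugates $p$. If an infinitesimal automorphism $\eta$ of $M$, with lift $\tilde\eta$, vanishes at $x$, its isotropy is $\omega_b(\tilde\eta)\in\mathfrak p$.

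A *triple* $(X,A,Z)$ consists of nonzero elements satisfying $[Z,X]=A$, $[A,Z]=2Z$ and $[A,X]=-2X$. For $0\ne Z\in\mathfrak g_k$, let $T(Z)$ be the set of $X\in\mathfrak g_{-k}$ such that $(X,[Z,X],Z)$ is a triple. Given $b$, put $\gamma_X(s)=\pi(\exp_b(sX))$.

### 1.2. Previous results

Melnick and Neusser [MN, Theorem 1.1], building on [NO, FM, CM], studied normal irreducible geometries with a nonzero infinitesimal automorphism whose 1-jet vanishes at $x$. With $Z$ its isotropy, they proved that $\kappa(x)=0$ and that the *harmonic* curvature vanishes *on the curves* $\gamma_X$, $X\in T(Z)$. They deduced $x\in\overline{M^{\rm flat}}$ for two extreme types of $Z$, and asked three questions.

1. Is $x\in\overline{M^{\rm flat}}$ for every irreducible geometry and every $Z$? They conjectured that it is.
2. Can an irreducible geometry with $M^{\rm flat}=\emptyset$ have a nonlinearizable flow of local automorphisms?
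3. On a parabolic geometry with $M^{\rm flat}=\emptyset$, is every infinitesimal automorphism determined by its 1-jet at a point?

The strongest related results I know are the following.

* Kruglikov and The [KT] proved, for regular normal geometries with $\mathfrak g$ simple, 1-jet determination at points of nonzero harmonic curvature. They answered Question 3 for torsion-free geometries, parabolic contact geometries, and several other classes.
* Erickson [Er] proved global embedding theorems from a single automorphism with isotropy in $\exp\mathfrak p_+$. These cover almost c-projective and almost quaternionic structures, and partially integrable almost CR structures with *non-null* isotropy.
* Frances and Melnick [FM, Théorèmes 1.2, 1.3] proved that an analytic conformal vector field is linearizable at a zero unless the metric is conformally flat. They assume Lorentzian signature or a semisimple linear part. Their Question 1.1 asks whether a conformal vector field is always locally conjugate to its isotropy acting on the flat model.
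* For nonspherical real-analytic Levi-nondegenerate hypersurfaces, Beloshapka [Be] and Loboda [Lo] excluded nontrivial isotropy in $\exp\mathfrak p_+$. Ezhov treated the linearization of individual automorphisms [Ez1], and showed that the whole stability group need not be linearizable [Ez2]. No novelty is claimed here for real-analytic hypersurfaces.

### 1.3. New results

**Theorem A.** *Let $F$ be a local automorphism with $f(x)=x$ and $d_xf=\mathrm{id}$, whose germ at $x$ is not the identity. Its isotropy at $b\in\pi^{-1}(x)$ is $e^Z$ with $0\neq Z\in\mathfrak g_k$, and $T(Z)\ne\emptyset$. For every $X\in T(Z)$,*
$$\gamma_X(s)\in M^{\rm flat}\qquad\text{for all sufficiently small }s\ne0.$$
*In particular, $x\in\overline{M^{\rm flat}}$.*

*For a nonzero infinitesimal automorphism with vanishing 1-jet at $x$ and isotropy $Z$, the same holds for every $s\ne0$ in the domain of $\gamma_X$.*

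Thus, in the situation of [MN, Theorem 1.1], the *full* curvature vanishes on an *open neighbourhood* of each punctured curve. Questions 1 and 3 have positive answers for every simple $\mathfrak g$, even for single automorphisms in place of flows.

Simplicity cannot be dropped, as the product of a flat and a nowhere flat geometry shows. Nor can one conclude that $x\in M^{\rm flat}$: see the Lorentzian examples of Frances mentioned after [FM, Théorème 1.4].

The next theorem allows an arbitrary linear part. Define the *null algebra*
$$\mathfrak q(b)=\{Y\in\mathfrak g:\ \kappa(Y,\cdot)\text{ vanishes to infinite order at }b\}.$$
By Lemma 1 below it is a subalgebra containing $\mathfrak p$, and hence is parabolic.

**Theorem B.** *The isotropy at $b$ of any local or infinitesimal automorphism fixing $x=\pi(b)$ centralizes a grading element of $\mathfrak q(b)$. If $\mathfrak p$ is a maximal subalgebra of $\mathfrak g$, it follows that at least one of the following holds:*

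1. *the curvature vanishes to infinite order at $x$;*
2. *the automorphism is linear in the chart $\mathfrak g_-\ni Y\mapsto\pi(\exp_{b'}Y)$, for some $b'\in\pi^{-1}(x)$.*

The maximality hypothesis holds for all irreducible geometries and for CR structures of hypersurface type.

**Corollary C.** *Suppose that $\mathfrak p$ is maximal and the geometry is real-analytic. Either the geometry is flat, or every local or infinitesimal automorphism is analytically linearizable at each of its fixed points. In both cases the automorphism is locally analytically conjugate to its isotropy acting on $G/P$.*

This applies to conformal structures of every signature in dimension at least three. It answers [FM, Question 1.1] positively for analytic metrics.

The proof of Theorem A also covers null isotropy in the smooth CR case.

**Theorem D.** *Let $(M,H,J)$ be a smooth, nondegenerate, partially integrable almost CR manifold of hypersurface type, of any signature. Suppose a nontrivial germ of CR automorphism fixes $x$ and acts as the identity on $H_x$. Then $M$ is spherical on an open set with $x$ in its closure.*

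By Corollary C, the answer to Question 2 is no for analytic geometries. For smooth geometries it is yes.

**Proposition E.** *There is a smooth Lorentzian 3-manifold with no nonempty conformally flat open subset, carrying a conformal vector field that is not $C^1$-linearizable at one of its zeros.*

### 1.4. Method

We regard each iterated derivative of the curvature as a **1-form** with values in a representation of the whole group $G$. An automorphism forces all these 1-forms to vanish on a single vector $X\notin\mathfrak p$. Since the null algebra is a subalgebra containing $\mathfrak p$, one vector is enough.

Comparison with the model along developed curves comes from [NO, FM, CM]. The recursion in Proposition 5 extends the low-order identities of [MN, §3.4], and the use of the Jordan decomposition follows [FM]. The vanishing mechanism is a dynamical analogue of the vanishing of curvature along rational curves in holomorphic geometry [HM, BM].

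## 2. Derivatives of the curvature

Let $\mathbb U_m=(\mathfrak g^*)^{\otimes m}\otimes\operatorname{End}(\mathfrak g)$. This is a finite-dimensional $G$-module. Define
$$K_m:B\to\operatorname{Hom}(\mathfrak g/\mathfrak p,\mathbb U_m),\qquad K_m(V)(Y_1,\dots,Y_m)=\tilde Y_1\cdots\tilde Y_m\,\kappa(V,\cdot).$$
This is well defined because $\kappa(V,\cdot)=0$ for $V\in\mathfrak p$. By definition,
$$\mathfrak q(b)=\{V\in\mathfrak g:\ K_m(b)(V)=0\text{ for all }m\ge0\}.$$
The equivariance of $\omega$ and its invariance under a local automorphism $F$ give
$$K_m(bp)=p^{-1}\cdot K_m(b)\quad(p\in P),\qquad K_m\circ F=K_m. \tag{1}$$

**Lemma 1.** *The space $\mathfrak q(b)$ is a subalgebra containing $\mathfrak p$.*

*Proof.* Write $\equiv$ for equality of infinite jets of vector fields at $b$. This relation is compatible with brackets. We have $Y\in\mathfrak q(b)$ exactly when $[\tilde Y,\tilde V]\equiv\widetilde{[Y,V]}$ for all $V$. For $Y,Y'\in\mathfrak q(b)$, the Jacobi identity gives
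$$[\widetilde{[Y,Y']},\tilde V]\equiv[[\tilde Y,\tilde Y'],\tilde V]=[\tilde Y,[\tilde Y',\tilde V]]-[\tilde Y',[\tilde Y,\tilde V]]\equiv\widetilde{[[Y,Y'],V]}.\qquad\square$$

**Lemma 2.**

(a) *The subalgebra $\mathfrak p$ and any nonzero $X\in\mathfrak g_{-k}$ generate $\mathfrak g$.*

(b) *An element of $\mathfrak p$ acting trivially on $\mathfrak g/\mathfrak p$ lies in $\mathfrak g_k$.*

(c) *An element of $G_0$ acting trivially on $\mathfrak g_{-1}$ is the identity.*

*Proof.* (a) Since $[\mathfrak g_-,X]=0$, simplicity and the Poincaré–Birkhoff–Witt theorem give $\mathfrak g=U(\mathfrak g)X=U(\mathfrak p)X$.

(b) If $[Z,\mathfrak g]\subset\mathfrak p$, then $[Z,\mathfrak p_+]=0$, because $\mathfrak p_+=\mathfrak p^\perp$ for the Killing form. Each homogeneous component $Z_j$ also centralizes $\mathfrak p_+$. If $Z_j\neq0$, then $\mathfrak g=U(\mathfrak g_{\le0})Z_j\subset\mathfrak g_{\le j}$, so $j=k$.

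(c) The element acts trivially on $\mathfrak g_-$, which is generated by $\mathfrak g_{-1}$, and by duality on $\mathfrak p_+$. The subalgebra generated by $\mathfrak g_-$ and $\mathfrak p_+$ is a nonzero ideal, so it is $\mathfrak g$. $\square$

A subalgebra containing $\mathfrak p$ contains $E$, so it is graded. By (a), $\mathfrak p$ is therefore maximal when $k=1$. It is also maximal when $k=2$ and $\mathfrak g_{-1}$ is an irreducible real $\mathfrak g_0$-module, as in the CR case.

Once a triple is fixed, *weight* means eigenvalue of $A$. A superscript $[i]$ denotes the weight-$i$ subspace, and $[>i]$ the sum of the subspaces of larger weight.

## 3. Flatness on open sets

**Proposition 3.** *Let $(X,A,Z)$ be a triple with $A\in\mathfrak g_0$ and $Z\in\mathfrak p$. Assume that*

(i) *all weights on $\mathfrak g_-$ are nonpositive;*

(ii) *$\mathfrak p$ and $X$ generate $\mathfrak g$.*

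*If a local automorphism $F$ has isotropy $e^Z$ at $b$, then $\gamma_X(s)\in M^{\rm flat}$ for all sufficiently small $s\neq0$.*

*Proof.* It suffices to treat $s>0$. The other sign follows by using $F^{-1}$ and the triple $(-X,A,-Z)$.

**Step 1: lifting paths.** Choose an inner product on $\mathfrak g$ for which the spaces $\mathfrak g_i\cap\mathfrak g^{[j]}$ are mutually orthogonal. Through $\omega$ and the Maurer–Cartan form $\omega_G$, it defines Riemannian metrics on $B$ and $G$. Choose $\delta>0$ so that the closed $\delta$-ball $C$ about $b$ is compact and lies in the domain of $F$.

Every piecewise smooth path $c$ in $G$ that starts at $1$ and has length less than $\delta$ has a unique *lift* $\hat c$ in $C$, defined by
$$\hat c(0)=b,\qquad \omega(\hat c')=\omega_G(c').$$
If $c,d$ are two such paths and $p$ is a path in $P$, then
$$e^Zc(r)=d(r)p(r)\ \text{ for all }r\quad\Longrightarrow\quad F(\hat c(r))=\hat d(r)p(r). \tag{2}$$
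Indeed, both $F\circ\hat c$ and $\hat d\,p$ start at $be^Z$, and both have $\omega$-velocity
$$\omega_G(c')=\operatorname{Ad}(p^{-1})\omega_G(d')+\omega_G(p').$$

**Step 2: a family of short paths.** The triple integrates to a homomorphism $\mathrm{SL}_2(\mathbb R)\to G$. For $0<\lambda\le1$ put
$$h_\lambda=\exp\!\big(-\tfrac12(\log\lambda)A\big)\in G_0,\qquad g_\lambda=h_\lambda e^Xe^{-Z}h_\lambda,\qquad\lambda'=\frac{\lambda}{1+\lambda}.$$
Then $\operatorname{Ad}(h_\lambda)X=\lambda X$. By (i), $\operatorname{Ad}(h_\lambda)$ has norm at most $1$ on $\mathfrak g_-\cong\mathfrak g/\mathfrak p$.

The element $g_\lambda$ is the image of $\left(\begin{smallmatrix}1/\lambda&-1\\1&0\end{smallmatrix}\right)$. Multiplying $2\times2$ matrices gives
$$e^Zg_\lambda=g_{\lambda'},\qquad e^Ze^{sX}\in e^{\frac{s}{1+s}X}P\quad(s\ge0). \tag{3}$$

For $W\in\mathfrak g_-$ near $0$ there is a unique smooth factorization
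$$e^{-Z}e^W=e^{\nu(W)}\mu(W),\qquad\nu(W)\in\mathfrak g_-,\quad\mu(W)\in P.$$
The map $\nu$ is the action of $e^{-Z}$ on $G/P$ in the chart $W\mapsto e^WP$. It is therefore a local diffeomorphism fixing $0$.

Choose a closed ball $\Omega\subset\mathfrak g_-$ about $0$ on which this factorization is defined. Take it so small that the paths $r\mapsto e^{\nu(rW)}$, $0\le r\le1$, have length less than $\delta/2$ for all $W\in\Omega$. Choose $0<\varepsilon\le1$ with $\varepsilon|X|<\delta/2$.

Fix $W\in\Omega$. For $0<\lambda\le\varepsilon$ put $W_\lambda=\operatorname{Ad}(h_\lambda)W\in\Omega$. Let $c_\lambda$ be the concatenation of the two paths
$$r\mapsto e^{r\lambda X},\qquad r\mapsto e^{\lambda X}h_\lambda e^{\nu(rW_\lambda)}h_\lambda^{-1}\qquad(0\le r\le1).$$
Conjugation by $h_\lambda$ does not increase the lengths of paths in $\exp\mathfrak g_-$. Hence $c_\lambda$ has length less than $\delta$. Its second part satisfies
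$$\big(e^{\lambda X}h_\lambda e^{\nu(rW_\lambda)}h_\lambda^{-1}\big)\big(h_\lambda\mu(rW_\lambda)h_\lambda\big)=g_\lambda e^{rW}. \tag{4}$$

Let $z_\lambda\in G$ and $b_\lambda\in C$ be the endpoints of $c_\lambda$ and of its lift. Put $p_\lambda=h_\lambda\mu(W_\lambda)h_\lambda\in P$. Then (4) gives $z_\lambda p_\lambda=g_\lambda e^W$.

By (3) and (4), $e^Zc_\lambda$ agrees modulo $P$ with a reparametrization of $c_{\lambda'}$. At the endpoints, $e^Zz_\lambda p_\lambda=z_{\lambda'}p_{\lambda'}$. Thus (2) yields
$$F(b_\lambda p_\lambda)=b_{\lambda'}p_{\lambda'}. \tag{5}$$

**Step 3: the curvature vanishes at the endpoints.** Fix $\lambda\in(0,\varepsilon]$ and $m\ge0$. Put
$$y=b_\lambda p_\lambda,\qquad u=K_m(y)(X)\in\mathbb U_m,\qquad\lambda_n=\frac{\lambda}{1+n\lambda}.$$
By (1) and (5), $K_m(y)=K_m(b_{\lambda_n}p_{\lambda_n})$ for all $n\ge0$. Equivariance then gives
$$p_{\lambda_n}\cdot u=K_m(b_{\lambda_n})\big(\operatorname{Ad}(p_{\lambda_n})X\big). \tag{6}$$

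In $\mathfrak g/\mathfrak p$ we have
$$\operatorname{Ad}(p_{\lambda_n})X=\lambda_n\operatorname{Ad}(h_{\lambda_n})\operatorname{Ad}(\mu(W_{\lambda_n}))X=O(\lambda_n),$$
because $\mu(\Omega)$ is compact and $h_{\lambda_n}$ has norm at most $1$ on this quotient. Since $K_m$ is bounded on $C$, the right side of (6) tends to zero.

The elements $z_{\lambda_n}$ stay in a compact subset of $G$, and $G$ acts on $\mathbb U_m$. Applying $z_{\lambda_n}$ to (6), we obtain
$$e^{nZ}\cdot\big(g_\lambda e^W\cdot u\big)=z_{\lambda_n}p_{\lambda_n}\cdot u\longrightarrow0.$$
The left side is a polynomial in $n$, since $Z$ acts nilpotently. It is therefore identically zero, so $u=0$.

This holds for every $m$, so $X\in\mathfrak q(y)$. Lemma 1 and (ii) give $\mathfrak q(y)=\mathfrak g$. In particular, the curvature vanishes over $\pi(y)=\pi(b_\lambda)$.

**Step 4: the endpoints fill an open set.** Keep $\lambda$ fixed and let $W$ vary. The endpoint $b_\lambda(W)$ depends smoothly on $W$, and $b_\lambda(0)=\exp_b(\lambda X)$. The second part of $c_\lambda$ has $\omega_G$-velocity $\Lambda W+O(|W|^2)$, uniformly in $r$, where
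$$\Lambda=\operatorname{Ad}(h_\lambda)\circ d_0\nu\circ\operatorname{Ad}(h_\lambda)\in\mathrm{GL}(\mathfrak g_-).$$
Thus $\omega\circ d_0b_\lambda=\Lambda$, and $W\mapsto\pi(b_\lambda(W))$ is a local diffeomorphism at $0$. Its image contains a neighbourhood of $\gamma_X(\lambda)$, which is flat by Step 3. $\square$

### Proof of Theorem A

Write the isotropy as $ae^Z$ with $a\in G_0$ and $Z\in\mathfrak p_+$. It acts trivially on $\mathfrak g/\mathfrak p$. On the associated graded space it acts as $a$, so $a=1$ by Lemma 2(c). The nilpotent element $Z$ then acts trivially on $\mathfrak g/\mathfrak p$, so $Z\in\mathfrak g_k$ by Lemma 2(b). Since the germ is nontrivial, $Z\ne0$.

The set $T(Z)$ is nonempty by the usual graded Jacobson–Morozov argument. Take any triple $(X',A',Z)$, and let $A$ be the degree-zero component of $A'$. Then $A\in[Z,\mathfrak g]$ and $[A,Z]=2Z$. Morozov's lemma supplies a triple $(X'',A,Z)$, and the degree $-k$ component of $X''$ belongs to $T(Z)$.

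Now let $X\in T(Z)$ be arbitrary, and put $A=[Z,X]\in\mathfrak g_0$. Since $[X,\mathfrak g_-]=0$, the space $\mathfrak g_-$ is spanned by lowest weight vectors. This gives (i), and Lemma 2(a) gives (ii). Proposition 3 proves the first assertion.

Let $\eta$ be a nonzero infinitesimal automorphism with vanishing 1-jet at $x$. Its isotropy $Z$ is a nonzero element of $\mathfrak g_k$, by Lemma 2(b). Its time-one map is defined near $x$ and has isotropy $e^Z$, so the first assertion applies.

Since $[\tilde X,\tilde\eta]=0$, the function $\xi(s)=\omega(\tilde\eta)(\exp_b(sX))$ solves the linear equation
$$\xi'+[X,\xi]-\kappa(X,\xi)=0,\qquad \xi(0)=Z.$$
The solution is $Z+sA-s^2X$, because $\kappa(X,\cdot)$ kills $Z$, $A$ and $X$. Hence $\eta(\gamma_X(s))=-s^2\gamma_X'(s)$. Each of the two halves of $\gamma_X$ therefore lies in a single orbit of $\eta$. Since $M^{\rm flat}$ is invariant under the local flow, it contains both halves. $\square$

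### Proof of Theorem D

The CR structure has a canonical Cartan geometry with $\mathfrak g=\mathfrak{su}(r+1,r'+1)$ and $k=2$. It is flat exactly where the structure is spherical, and $H$ corresponds to $\mathfrak g_{-1}$ [CS, §4.2.4].

By Lemma 2(c), the isotropy is $e^{Z_1+Z_2}$ with $Z_i\in\mathfrak g_i$. If $Z_1=0$, apply Theorem A. Otherwise $[\mathfrak g_1,Z_1]=\mathfrak g_2$, so after changing $b$ the isotropy is $e^Z$ with $0\ne Z\in\mathfrak g_1$.

Write the standard representation as $\mathbb Ce_0\oplus\mathbb C^{r,r'}\oplus\mathbb Ce_\infty$. Here $e_0,e_\infty$ are null, $\langle e_0,e_\infty\rangle=1$, and $E=\operatorname{diag}(1,0,-1)$. The form is linear in its first argument. The element $Z$, and a general $X\in\mathfrak g_{-1}$, are given by vectors $v\ne0$ and $w$ in $\mathbb C^{r,r'}$:
$$Ze_0=0,\qquad Zu=-\langle u,v\rangle e_0,\qquad Ze_\infty=v,$$
$$Xe_0=w,\qquad Xu=-\langle u,w\rangle e_\infty,\qquad Xe_\infty=0,$$
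for $u\in\mathbb C^{r,r'}$. Their bracket $A=[Z,X]$ satisfies
$$Ae_0=-\langle w,v\rangle e_0,\qquad Au=\langle u,v\rangle w-\langle u,w\rangle v,\qquad Ae_\infty=\langle v,w\rangle e_\infty.$$

If $v$ is not null, take $w=-2v/\langle v,v\rangle$. Then $A=2E$, so $(X,A,Z)$ is a triple satisfying (i).

If $v$ is null, take $w$ null with $\langle v,w\rangle=-1$. Then $A$ acts as $1$ on $e_0,v$, as $-1$ on $w,e_\infty$, and as $0$ on the orthogonal complement of these four vectors. Again $(X,A,Z)$ is a triple. The map $Y\mapsto Ye_0$ is injective on $\mathfrak g_-$, and $e_0$ has the largest weight in the standard representation. Hence (i) holds.

In both cases (ii) holds because $\mathfrak p$ is maximal. Proposition 3 completes the proof. $\square$

## 4. Linearization

We use the following standard observation twice.

$(*)$ Let $S\in\mathfrak g$ have weight $d$. Let $\mathfrak n\subset\mathfrak g^{[>0]}$ be a subalgebra and $\mathfrak v\subset\mathfrak g^{[>d]}$ an $\mathfrak n$-stable subspace, both spanned by weight vectors. If $[\mathfrak n,S]=\mathfrak v$, then every element of $S+\mathfrak v$ is conjugate to $S$ under $\exp\mathfrak n$.

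To see this, let $V_i$ be the lowest weight component of $V\in\mathfrak v$. Choose $Y\in\mathfrak n^{[i-d]}$ with $[Y,S]=-V_i$. Then $\operatorname{Ad}(e^Y)(S+V)\in S+\mathfrak v^{[>i]}$. Repeating this finitely many times proves $(*)$.

**Lemma 4.** *For every nonzero ad-nilpotent $N\in\mathfrak p$ there is a triple $(X,A,Z)$ with $A,Z\in\mathfrak p$ and $N-Z\in\mathfrak g^{[>2]}$.*

*Proof.* Take a triple $(X_0,A_0,N)$. For the moment use weights for $A_0$, and put $\mathfrak n=\mathfrak g^{[>0]}$. For the Killing form,
$$(\mathfrak p+\mathfrak n)^\perp=\mathfrak p_+\cap\mathfrak g^{[\ge0]}.$$
If $V$ belongs to this space, then $\operatorname{ad}V$ is nilpotent and preserves the filtration by the spaces $\mathfrak g^{[\ge i]}$. On each successive quotient, $\operatorname{ad}A_0$ is a scalar. Thus $\operatorname{tr}(\operatorname{ad}A_0\operatorname{ad}V)=0$, which shows that $A_0\in\mathfrak p+\mathfrak n$.

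Choose $A\in\mathfrak p\cap(A_0+\mathfrak n)$. By $(*)$, $A=\operatorname{Ad}(u)A_0$ for some $u\in\exp\mathfrak n$. Put $X=\operatorname{Ad}(u)X_0$ and $Z=\operatorname{Ad}(u)N$.

The element $u$ preserves the filtration and acts trivially on its successive quotients. Hence $A$ defines the same filtration as $A_0$, and $N-Z\in\mathfrak g^{[>2]}$. Finally, $Z$ is the weight-two component of $N$ with respect to $A$. Since $\mathfrak p$ is $A$-stable, $Z\in\mathfrak p$. $\square$

**Proposition 5.** *Let $N$ and $(X,A,Z)$ be as in Lemma 4. If $N\cdot K_m(b)=0$ for all $m$, then $X\in\mathfrak q(b)$.*

*Proof.* **Step 1: two identities.** Let $\iota_V:\mathbb U_{m+1}\to\mathbb U_m$ be insertion of $V\in\mathfrak g$ into the first factor. We use the same symbol for composition of a $\mathbb U_{m+1}$-valued map with $\iota_V$. By the definition of the tensor action,
$$Y\cdot(\iota_VS)=\iota_V(Y\cdot S)+\iota_{[Y,V]}S. \tag{7}$$
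In particular, if $V$ has weight $i$, then $\iota_V$ shifts weights by $i$.

We have $\iota_VK_{m+1}=\tilde VK_m$. For $Y\in\mathfrak p$, differentiating (1) gives $\tilde YK_m=-Y\cdot K_m$. Applying $\tilde X^j$ to this identity yields
$$\iota_Y\iota_X^{\,j}K_{m+j+1}=-Y\cdot(\iota_X^{\,j}K_{m+j})\qquad(Y\in\mathfrak p,\ j,m\ge0). \tag{8}$$

**Step 2: leading terms.** The tensor $K_m(b)$ lies in the finite-dimensional $\mathfrak g$-module $\operatorname{Hom}(\mathfrak g,\mathbb U_m)$. It is killed by $N\in Z+\mathfrak g^{[>2]}$, so its component of lowest weight is killed by $Z$. A nonzero weight vector killed by $Z$ has nonnegative weight. Thus only nonnegative integer weights occur in $K_m(b)$.

Let $\mathfrak m\subset\mathfrak g/\mathfrak p$ be the $\mathfrak p$-submodule generated by the class $\bar X$ of $X$. Let $R_m\in\operatorname{Hom}(\mathfrak m,\mathbb U_m)$ be the restriction of $K_m(b)$. It suffices to prove that all $R_m$ vanish.

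Suppose they do not. Restriction is $\mathfrak p$-equivariant, so there is a least weight $\ell\ge0$ occurring in **any** of the $R_m$. Let $L_m$ be the weight-$\ell$ component of $R_m$. At least one $L_m$ is nonzero.

The weight-$(\ell+2)$ component of $N\cdot R_m=0$ is
$$Z\cdot L_m=0. \tag{9}$$
For $Y\in\mathfrak p$ of weight $i$, evaluate (8) at $b$, restrict to $\mathfrak m$, and take the component of weight $\ell-2j+i$. This gives
$$\iota_Y\iota_X^{\,j}L_{m+j+1}=-Y\cdot(\iota_X^{\,j}L_{m+j}). \tag{10}$$
By linearity, (10) holds for all $Y\in\mathfrak p$.

**Step 3: $L_m(\bar X)=0$ for every $m$.** Fix $m$, and put $S_n=\iota_X^{\,n}L_{m+n}$. It has weight $\ell-2n$. Using (7) and (9), and then (10) with $Y=A$, we find for $n\ge1$ that
$$Z\cdot S_n=\sum_{j=0}^{n-1}\iota_X^{\,n-1-j}\iota_A\iota_X^{\,j}L_{m+n}=-\sum_{j=0}^{n-1}(\ell-2j)\,S_{n-1}=-n(\ell-n+1)S_{n-1}.$$

Put $v_n=S_n(\bar X)\in\mathbb U_m$. This vector has weight $\ell-2-2n$. Since $[Z,X]=A\in\mathfrak p$, we have $Z\cdot\bar X=0$, and so
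$$Z\cdot v_0=0,\qquad Z\cdot v_n=-n(\ell-n+1)v_{n-1}.$$

If $\ell=0$, then $v_0$ has weight $-2$ and is killed by $Z$, so $v_0=0$.

If $\ell\ge1$, the recursion gives $Z^{\ell-1}\cdot v_{\ell-1}=c\,v_0$ with $c\neq0$. Hence $Z^\ell\cdot v_{\ell-1}=0$. But $v_{\ell-1}$ has weight $-\ell$, and $Z^\ell$ is injective on that weight space in any finite-dimensional $\mathfrak{sl}_2$-module. Thus $v_{\ell-1}=0$, and again $v_0=0$.

**Step 4: conclusion.** For $Y\in\mathfrak p$ and $V\in\mathfrak m$, equation (10) with $j=0$ reads
$$L_m(Y\cdot V)=Y\cdot\big(L_m(V)\big)+\iota_Y\big(L_{m+1}(V)\big).$$
Therefore $\bigcap_m\ker L_m$ is a $\mathfrak p$-submodule of $\mathfrak m$. It contains $\bar X$ by Step 3, so it equals $\mathfrak m$. All the $L_m$ vanish, a contradiction. $\square$

### Proof of Theorem B

Write $\mathfrak q=\mathfrak q(b)$. We recall the standard facts about grading elements of a parabolic subalgebra, called algebraic Weyl structures in [CDS]. They are the elements whose eigenspace gradings split the canonical filtration of $\mathfrak g$ defined by $\mathfrak q$. They form a coset $\mathcal E\subset\mathfrak q$ of the nilradical $\mathfrak q^\perp$. The group $\exp\mathfrak q^\perp$ acts transitively on $\mathcal E$, and every automorphism of $\mathfrak g$ preserving $\mathfrak q$ preserves $\mathcal E$. If $\mathfrak q=\mathfrak g$, then $\mathcal E=\{0\}$ and alternative 1 holds. So assume $\mathfrak q\ne\mathfrak g$.

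Let $p$ be the isotropy of a local automorphism. By (1), it fixes every $K_m(b)$. The automorphisms of $\mathfrak g$ that preserve $\mathfrak p$ and fix all these tensors form a real algebraic group, which preserves $\mathfrak q$. This group contains the Jordan factors $p_s$ and $p_u$ of $p$. Write $p_u=e^N$ with $N$ ad-nilpotent. Then $N$ normalizes $\mathfrak p$, so $N\in\mathfrak p$. Moreover $N\cdot K_m(b)=0$ for all $m$.

We claim that
$$\mathcal E^N=\{E'\in\mathcal E:\ [N,E']=0\}$$
is nonempty. This is clear if $N=0$. Otherwise take the triple of Lemma 4. By Proposition 5 it lies in $\mathfrak q$. Thus $\mathfrak q$ is a module over this $\mathfrak{sl}_2$, and
$$[\mathfrak q^{[>0]},Z]=\mathfrak q^{[>2]}.$$
By $(*)$, $N$ is conjugate to $Z$ under $\exp\mathfrak q^{[>0]}$. Hence $N$ lies in a subalgebra $\mathfrak s\subset\mathfrak q$ isomorphic to $\mathfrak{sl}_2(\mathbb R)$.

The linear span of $\mathcal E$ is an $\mathfrak s$-module containing $\mathfrak q^\perp$ as a submodule of codimension one. By complete reducibility there is an invariant complementary line. The algebra $\mathfrak s$ acts trivially on this line, and the line meets $\mathcal E$. This proves the claim.

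Since $p_s$ fixes $N$, it preserves the affine subspace $\mathcal E^N$. The projection of $\mathfrak g$ onto $\ker(p_s-1)$ along $\operatorname{im}(p_s-1)$ can be written as a polynomial in $p_s$ whose coefficients sum to $1$. It therefore preserves $\mathcal E^N$. So some element of $\mathcal E^N$ is fixed by $p_s$, and hence by $p$.

For an infinitesimal automorphism with isotropy $Y$, apply this result to its time-$t$ map. For small $t>0$, the fixed space of $e^{t\operatorname{ad}Y}$ is $\ker\operatorname{ad}Y$. Hence $Y$ centralizes an element of $\mathcal E$. This proves the first assertion.

If $\mathfrak p$ is maximal, then $\mathfrak q=\mathfrak p$. Replace $b$ by a suitable $b'\in b\exp\mathfrak p_+$, so that the isotropy centralizes $E$. It then lies in $G_0$, or in $\mathfrak g_0$ in the infinitesimal case. For isotropy $p\in G_0$ and small $V\in\mathfrak g_-$,
$$F(\exp_{b'}V)=\exp_{b'p}V=\exp_{b'}(\operatorname{Ad}(p)V)\,p. \tag{11}$$
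Thus $f$ is the linear map $\operatorname{Ad}(p)|_{\mathfrak g_-}$ in the stated chart. The same formula linearizes a flow with isotropy in $\mathfrak g_0$. $\square$

**Remark.** No nontrivial element of $\exp\mathfrak p_+$ is $P$-conjugate into $G_0$. For arbitrary $\mathfrak p$, such an isotropy therefore forces $\mathfrak q(b)\supsetneq\mathfrak p$. This agrees with the nonflat path geometries discussed in [MN, §5.2], which have higher-order fixed points and fibre over almost Grassmannian manifolds.

### Proof of Corollary C

If the curvature vanishes to infinite order at one point, it vanishes identically, by analyticity and connectedness. Near a fixed point there is then an analytic local isomorphism with the model $G\to G/P$ sending $b$ to $1$. It carries $F$ to left multiplication by its isotropy.

Otherwise, Theorem B linearizes each automorphism in an exponential chart, and these charts are analytic. By (11), the resulting linear map is also the action of $p$ on $G/P$ in the chart $V\mapsto e^VP$. Both arguments apply equally to flows. $\square$

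## 5. Proof of Proposition E

On the cube $(-1,1)^3$, with coordinates $(u,v,z)$, put $\sigma=2uv+z^2$ and
$$\bar g=2\,du\,dv+dz^2,\qquad\eta=(2z+1)u\,\partial_u+(2z-1)v\,\partial_v+(z^2-2uv)\,\partial_z.$$
The origin is an isolated zero of $\eta$, whereas its linear part vanishes on a line. Hence its flow is not $C^1$-linearizable at the origin.

On the dense open set $\{uv\sigma\neq0\}$, use the inverted coordinates $(U,V,T)=(u,v,z)/\sigma$. Direct computation gives
$$\bar g=\sigma^2(2\,dU\,dV+dT^2),\qquad\eta=U\partial_U-V\partial_V-\partial_T,\qquad\eta(\sigma)=2z\sigma.$$
The functions $\alpha=Ue^T$ and $\beta=Ve^{-T}$ are $\eta$-invariant, as is the form $dU/U$. Define
$$\rho=\alpha^2+\alpha^{-2}+\beta^2+\beta^{-2},\qquad g=\bar g+\sigma^2e^{-\rho}\,(dU/U)^2.$$
Then $\eta$ is a Killing field of $\sigma^{-2}g$, so $\mathcal L_\eta g=4z\,g$.

**Smooth extension.** Both $|\alpha|$ and $|\beta|$ lie in $[\rho^{-1/2},\rho^{1/2}]$. From $u=\sigma\alpha e^{-T}$, $v=\sigma\beta e^T$ and $|u|,|v|<1$, we get $e^{|T|}\le\rho^{1/2}/|\sigma|$. Also $1/\sigma=2\alpha\beta+T^2$ and $T^2\le8e^{|T|/2}$. Consequently
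$$|\sigma|^{-1}\le2\rho+8\rho^{1/4}|\sigma|^{-1/2}.$$
Since $\rho\ge4$, this gives $|\sigma|^{-1}=O(\rho)$. Hence, for some $c>0$,
$$|uv\sigma|=|\alpha\beta|\,|\sigma|^3\ge c\,\rho^{-4}. \tag{12}$$

In the coordinates $(u,v,z)$, the forms $d\alpha/\alpha$, $d\beta/\beta$ and $dU/U$ have rational coefficients whose denominators divide a power of $uv\sigma$. By (12), each partial derivative of each coefficient of $g-\bar g$ is therefore $O(\rho^ne^{-\rho})$ for some $n$. By (12) again, it tends to zero faster than every power of $|uv\sigma|$.

Setting $g=\bar g$ on $\{uv\sigma=0\}$ thus gives a smooth tensor on the cube. By continuity, $\mathcal L_\eta g=4z\,g$ everywhere.

**Nowhere flatness.** On $\{uv\sigma\ne0\}$,
$$\sigma^{-2}g=2\,dU\,dV+dT^2+h\,dU^2,\qquad h=U^{-2}e^{-\rho}.$$
In particular $g$ is Lorentzian on the whole cube. For the displayed metric, $\nabla_{\partial_i}\partial_j=0$ and $\operatorname{Ric}_{ij}=0$ whenever $i,j\in\{V,T\}$. Its scalar curvature is $\partial_V^2h$. The Schouten tensor $\mathsf P$ therefore has $\mathsf P_{TT}=-\frac14\partial_V^2h$ and $\mathsf P_{VT}=0$. One component of the Cotton tensor is
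$$\nabla_V\mathsf P_{TT}-\nabla_T\mathsf P_{VT}=-\tfrac14\,\partial_V^3h.$$

For fixed $U\neq0$ and $T$, the formula for $h$ defines a positive analytic function on each half-line $\pm V>0$, tending to zero at infinity. This function is not a polynomial, so its third derivative has only isolated zeros. The Cotton tensor is therefore nonzero on a dense subset of the cube. Hence $g$ is not conformally flat on any nonempty open set. $\square$
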